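# The limit of convergence of the Moser series in the standard and Hénon maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near an unstable fixed point of an area-preserving map, chaotic orbits lie on invariant curves ξη = c given by Moser's series. Previous determinations of the domain of these series were numerical. We find it exactly for a class of maps containing the standard map with K ≥ 3π and the hyperbolic Hénon map. Beyond the period doubling of the second fixed point, the series converge precisely up to the first invariant curve with a cusp, where the normal form has a square-root branch point. We compute the limiting value of c for large parameters. Near the period doubling of the Hénon map we prove a scaling law of Kosterlitz–Thouless type. Finally we give a domain of convergence, independent of the period, for all periodic orbits of the Hénon horseshoe.

## 1 Introduction

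Chaos in area-preserving maps is organized by the unstable periodic orbits. Near such an orbit the motion can nevertheless be expressed by convergent series, and it is natural to ask how far these series reach.

We consider the maps

$$f(x,y)=(\phi(x)-y,\;x),\tag{1}$$

where φ is a real, nonlinear, entire function with φ(0) = 0 and φ′(0) = a = 2 cosh κ > 2. The origin O has eigenvalues λ = e^κ and 1/λ. The standard map and the hyperbolic Hénon map correspond to

$$\phi(x)=2x+K\sin x,\qquad \phi(x)=ax-x^2.\tag{2}$$

Moser (1956) proved that there is a convergent transformation Φ = (X,Y), with dX∧dY = dξ∧dη, such that

$$f\circ\Phi(\xi,\eta)=\Phi(\Lambda\xi,\eta/\Lambda),\qquad \Lambda=e^{h(c)},\quad c=\xi\eta,\quad h(0)=\kappa.\tag{3}$$

It is unique up to the changes

$$(\xi,\eta)\mapsto(g(c)\xi,\;\eta/g(c)).\tag{4}$$

We take X = α(ξ+η) + … with α > 0. The involution R(x,y) = (x, φ(x)−y) reverses f, so RΦ(η,ξ) differs from Φ by a change (4). Applying the change with √g gives the unique solution with X(ξ,η) = X(η,ξ), and we use this one. It is real, and it is odd if φ is odd.

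Da Silva Ritter et al. (1987) showed, by iterating (3), that Φ extends to a region |ξη| < ε of unspecified width. The true boundary was studied with numerical convergence tests by Efthymiopoulos et al. (2014), Harsoula et al. (2015, 2016) and Contopoulos and Harsoula (2015). Their results, reviewed by Contopoulos et al. (2016), indicate that it consists of hyperbolae. They do not prove this, nor identify the singularity that stops the series.

Write F ⪰ 0 when all coefficients of a series F are nonnegative. Our first condition is

**(A)** log(ax/φ(x)) ⪰ 0.

Let ρ ≤ ∞ be the radius of convergence of this series. Then φ has no zeros in 0 < |x| < ρ, and φ(x)/x decreases from a to 0 on (0,ρ). Hence there is a second fixed point S = (x_S,x_S) with 0 < x_S < ρ. Our second condition says that S has passed its period doubling:

**(B)** φ′(x_S) = −2 cosh ν, with ν > 0.

The Hénon map always satisfies (A), and it satisfies (B) for a > 6, that is κ > 1.7627…. The standard map satisfies both for K ≥ 3π (section 5).

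**Theorem 1.** *Assume (A).*

*(a) The domain of convergence of Φ is exactly |ξη| < c\*, where c\* is the finite number (14). No change (4) enlarges it. Moreover κ − h ⪰ 0.*

*(b) If (B) also holds, then h has a convergent expansion in powers of √(c\* − c),*

$$h=h_*+\gamma\sqrt{c_*-c}+\dots,\qquad h_*>0,\quad\gamma>0.\tag{5}$$

*As c ↑ c\*, the Moser curves with ξ,η > 0 tend to an invariant curve with an ordinary cusp at ξ = η, whose abscissa satisfies x\* < x_S.*

Since Φ preserves area, no curve with 0 < c < c\* has a cusp. Thus in case (b) the series converge exactly up to the first cusp.

**Theorem 2.** *Let j₀ be the first positive zero of the Bessel function J₀. For the standard map as K → ∞, and for the Hénon map as a → ∞, respectively,*

$$c_*=\tfrac12j_0J_1(j_0)K+\tfrac12j_0^2+O(1/K),\tag{6}$$

$$c_*=\frac{(a-2)^3}{12\sqrt3}+\frac{(a-2)^2}{4}+O(a).\tag{7}$$

**Theorem 3.** *For the Hénon map with a > 6 we have h\* < 2ν. As a ↓ 6, so that ν² ∼ a − 6,*

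$$h_*=2\nu+O(\nu^2),\qquad x_S-x_*\asymp\nu^{-1}e^{-\pi^2/(2\nu)}.\tag{8}$$

Here ≍ means that the ratio lies between two positive constants.

**Theorem 4.** *Let c\*(a) be the number (14) for the Hénon map. If a > 4 + 2√5, every periodic orbit has a Moser series converging for |ξη| < c\*(√(a²−8a)), whatever its period. For every a > 6, the point S has one converging for |ξη| < c\*(a−4).*

The closest related work comes from random matrices. Equation (11) below is the equation obtained by Matytsin and Zaugg (1997a) for an infinite chain of large matrices. That chain has a Kosterlitz–Thouless transition (Gross and Klebanov 1990). Matytsin and Zaugg (1997b) constructed solutions at large lattice spacing with the critical exponents of a single matrix. This analogy suggested the positivity used here, the exponent in (5) and the form of (8), but the proofs do not rely on it. A sign property of the normal form of the integrable pendulum is discussed by Françoise et al. (2013). Normal forms along general hyperbolic orbits were studied by DeLatte (1991).

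Sections 2–4 prove Theorem 1. Sections 5–7 contain the applications.

## 2 Moser invariant curves as graphs

The quotient X(ξ,c/ξ)/ξ is a convergent series in ξ and c/ξ² with nonzero constant term. We can therefore solve X = x for ξ when x and u = c/x² are small. This represents part of each invariant curve as a graph

$$y=G(x,c)=\sum_{k\in\mathbb Z}g_k(c)x^k=x\big(\lambda^{-1}+\Gamma(x,u)\big),\tag{9}$$

where Γ is a power series without constant term. Area preservation gives, at fixed c,

$$G_c\,dx=\frac{d\xi}{\xi},\qquad g_{-1}=\frac1{2\pi i}\oint Y\,dX=c.\tag{10}$$

The second identity follows from the first because g₋₁(0) = 0. Invariance of the curve means

$$G(H(x))=x,\qquad H=\phi-G.\tag{11}$$

Let Res denote the coefficient of x⁻¹ at fixed c. In Cauchy's formula for the coefficients of the mutually inverse functions G and H, integrate by parts and change variable. Since H and −G have the same negative powers, this Lagrange inversion gives

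$$g_k=\frac1k\operatorname{Res}H^{-k},\qquad g_0=\operatorname{Res}\log\frac xH,\qquad g_{-k}=\frac1k\operatorname{Res}G^k\qquad(k\ge1).\tag{12}$$

By (10) we also have ξ = g(c)ζ for some function g, where

$$\log\zeta=\log x+\tau_++\tau_-,\qquad \tau_\pm=\sum_{\pm k>0}\frac{g'_{k-1}(c)}k\,x^k.\tag{13}$$

**Lemma 1.** *G ⪰ 0 and κ − h ⪰ 0.*

*Proof.* Put p = x/φ(x). By (A), p ⪰ 0 and log(ap) ⪰ 0. The formula

$$\frac xH=\frac p{1-p(\lambda^{-1}+\Gamma)}$$

shows that x/H and log(λx/H) have nonnegative coefficients as series in x and Γ.

Let b be the coefficient of xᵏcⁿ in G − x/λ, with k ≠ −1. It occurs linearly on the right of (12), with factor λ^{−|k+1|}. Thus (1 − λ^{−|k+1|})b is a polynomial, with nonnegative coefficients, in coefficients of Γ of lower total degree in (x,u). Since g₋₁ = c, induction gives G ⪰ 0.

Next, ζ(G(x)) = ζ(x)/Λ. Taking constant terms in (13) gives

$$h=\operatorname{Res}\frac{\log(x/G)-\tau_-(G)-\tau_+(G)}x.$$

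In the first two terms substitute x = H(y). With L = log(y/H(y)) we have dx/x = dy/y − dL, and an integration by parts gives

$$\kappa-h=\operatorname{Res}\Big[(L(x)+\kappa)\sum_{k<0}g_k'x^k\Big]+\operatorname{Res}\frac{\tau_+(G)}x\succeq0.\qquad\square$$

The proof also computes G recursively from φ. Put Θ = 2G/φ ⪰ 0, with the value +∞ at positive arguments where the series diverges. We define

$$c_*=\sup\{c>0:\ \Theta(r,c)\le1\text{ for some }0<r<\rho\}.\tag{14}$$

This number is positive, since Θ → 2/(aλ) < 1 as x,u → 0. It is finite, since Θ ≤ 1 implies 2c ≤ rφ(r), and rφ(r) is bounded on (0,ρ).

Let 𝒟 be the interior of the set where the double series (9) converges absolutely. It is logarithmically convex by Hölder's inequality, and it is preserved when |c| decreases. Call a positive pair (r,c) ∈ 𝒟 *admissible* if r < ρ and Θ(r,c) < 1. Hölder's inequality, applied between a point with small x,u and a point allowed in (14), shows that every 0 < c < c\* belongs to an admissible pair.

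**Lemma 2.** *If (9) converges absolutely at a positive pair (r,c₀), then Φ is holomorphic on |ξη| < c₀, and Λ is holomorphic without zeros on |c| < c₀.*

*Proof.* For every c₁ < c₀, the set 𝒟 contains some set |x| = r₁, |c| ≤ c₁. On it ζ is holomorphic and nonzero. For small c expand Φ in the variable ζ, as Σ Φ̂ₘ(c)ζᵐ. Then

$$\hat\Phi_m=(\hat X_m,\hat Y_m)=\frac1{2\pi i}\oint_{|x|=r_1}(x,G)\,\zeta^{-m}G_c\,dx.$$

This continues Φ̂ₘ to |c| ≤ c₁ with a bound M^{|m|+1}. On a small circle in c, the extension of da Silva Ritter et al. gives |Φ̂ₘ|^{1/|m|} → 0 uniformly. By the three-circles theorem this holds locally uniformly on |c| < c₁. The Laurent series therefore converges for all ζ ≠ 0 and |c| < c₀.

Composing with f^{±1} shows that Λ^{±m}Φ̂ₘ are holomorphic, so Λ is meromorphic. At a zero or pole c ≠ 0 of Λ, all Φ̂ₘ with m ≠ 0 would vanish. This contradicts the integral in (10). Thus Λ has no zeros or poles, and the Moser series in the variables (ζ,c/ζ) converges for |c| < c₀.

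It remains to return to ξ. Symmetry gives X̂₋ₘ = μᵐX̂ₘ with μ = c/g², so μ is meromorphic. At a zero or pole c ≠ 0 of μ, all X̂ₘ with one sign of m would vanish, as would Ŷₘ = Λ⁻ᵐX̂ₘ. This again contradicts (10). Hence g is holomorphic without zeros. □

We conclude that the Moser series converges at least for |ξη| < c\*.

## 3 The form of the real invariant curves

Fix 0 < c < c\* and write

$$X(t)=X(\sqrt c\,e^t,\sqrt c\,e^{-t})=\sum_m q_me^{mt}.$$

This function is entire, even and 2πi-periodic, and it is real on both axes. We regard t as a point of the cylinder ℂ/2πiℤ. Equations (3) and (10) become

$$X(t+h)+X(t-h)=\phi(X(t)),\qquad c=\sum_{m\ge1}2m\sinh(mh)\,q_m^2.\tag{15}$$

In particular h > 0. On 𝒟 the function τ = log(ξ/√c) satisfies, by analytic continuation,

$$X(\tau(x))=x,\qquad X(\tau(x)-h)=G(x),\qquad \tau'(x)=G_c.\tag{16}$$

We shall also use the odd function

$$P(t)=X(t+h)-X(t-h),\qquad P(\tau(x))=\phi(x)\big(1-\Theta(x)\big).\tag{17}$$

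**Lemma 3.** *Let (r,c) ∈ 𝒟 with r > 0, and put x₀ = X(0).*

*(i) The curve γ_r = τ({|x| = r}) lies in Re t > 0, and X is injective on the annulus A_r between the imaginary axis and γ_r.*

*(ii) On the imaginary axis, X′ vanishes only at 0 and iπ, and these zeros are simple. Also x₀ = max|X(iθ)| and X″(0) > 0.*

*(iii) We have X′ > 0 on (0,h] and 0 < x₀ < x_S. For 0 < t ≤ h, the point (X(t),c) lies in 𝒟 and τ(X(t)) = t.*

*Proof.* (i) By (10) and (16), γ_r is a simple closed curve going once around the cylinder. Moving the contour gives

$$g'_{-k-1}(c)=\frac1{2\pi}\int_0^{2\pi}X(i\theta)^k\,d\theta\qquad(k\ge0).$$

Hence the negative powers of G_c have inner radius of convergence M₀ = max|X(iθ)|, and r > M₀. It follows that Re τ never vanishes on the connected set 𝒟 ∩ {0 < c < c\*}. It is positive for small x,u, hence everywhere on that set.

The two boundary curves of A_r are mapped to a circle, traversed once, and to a real interval. By the argument principle, each value off these two sets is taken at most once in A_r. Since X is an open map, it is injective there.

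(ii) Suppose X′(iθ) = 0. Injectivity on a half-disc forces the local degree to be two. The half-disc then covers all nearby nonreal values, so no other point of the imaginary axis has the same image. As X is even, θ ≡ −θ modulo 2π.

The curve γ_r meets the real axis only at τ(r), because Im τ(−r) = π. Thus (i) and (16) give X′ > 0 on (0,τ(r)]. If x₀ < M₀, then G_c = (X⁻¹)′ would continue analytically through x = M₀. This contradicts Pringsheim's theorem, by which a power series with nonnegative coefficients is singular at the positive point of its circle of convergence. So x₀ = M₀ and X″(0) > 0.

(iii) Since g₋ₖ ≤ c g′₋ₖ for k ≥ 1, the negative powers of G converge for |x| > x₀. Take r admissible. The function Θ is convex on (x₀,r], being a nonnegative sum of integer powers. Also Θ(x₀+) = 1 > Θ(r). By (17), P(t) ≥ δt² for small t > 0 and some δ > 0. As P is odd, P′(0) = 2X′(h) > 0.

At any admissible pair, (12) and 1/H ⪰ 0 give gₖ ≤ rH(r)⁻ᵏ/k for k ≥ 1. Apply this at r = X(t) with t > 0 small, where H(r) = X(h+t) > X(h). These bounds persist for nearby c. Hence (x,c) ∈ 𝒟 whenever x₀ < x ≤ X(h).

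Consider now the set of c ∈ (0,c\*) for which X′ > 0 on (0,h]. It contains small c, since X/√c → 2α cosh t. It is open because X″(0) > 0. At a limit point X is strictly increasing on [0,h], so (X(h),c) ∈ 𝒟. Both h and τ(X(h)) are then the first positive time at which X reaches X(h). They are therefore equal, and X′ > 0 on (0,h] by the proof of (ii). The set is thus also closed, so it is the whole interval.

Finally φ(x₀) = 2X(h) > 2x₀ and x₀ < ρ, which gives x₀ < x_S. □

Comparing Fourier coefficients in (15) gives

$$X(t)=\int_{\mathbb R}\frac{\phi(X(t+ihs))}{4\cosh(\pi s/2)}\,ds.$$

Shifting the contour by ±i/2 turns a bound on |Re t| ≤ b into a bound on |Re t| ≤ b + h/2. On the imaginary axis |X| < x_S. We conclude that *the functions t ↦ X(ht) are bounded on every vertical strip, uniformly in c*.

## 4 The limit of convergence

By Lemma 1, h decreases to a limit h\* ≥ 0 as c ↑ c\*.

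### 4.1 Condition (B) implies h\* > 0

Put T = π/h and Z(s) = x_S − X(ihs). On the real axis Z is even, 2T-periodic, increasing on [0,T], and satisfies 0 < Z ≤ 2x_S. It solves

$$Z(s+i)+Z(s-i)+2\cosh\nu\,Z(s)=N(Z(s)),\qquad N(Z)=O(Z^2).\tag{18}$$

By (15), φ(X) − 2X has zero mean on the imaginary axis. So X is not positive everywhere there, and Z(T) ≥ x_S.

Suppose h → 0. Since G_c ≥ 1/x, we have X′ ≤ X on (0,h]. Hence

$$2<\phi(x_0)/x_0=2X(h)/x_0\le2e^h,$$

and both x₀ and X(h) tend to x_S. Thus Z → 0 on the segment from 0 to −i. By Vitali's theorem, Z → 0 locally uniformly. For fixed 0 < ε < x_S, the point s_ε ∈ (0,T) with Z(s_ε) = ε therefore tends to infinity.

Choose σ > 0 with δ = 2(cosh ν − e^σ) > 0, and put w = e^{−σs²}. Then w(s+i) + w(s−i) = 2e^σ cos(2σs) w(s). Multiplying (18) by w and shifting contours gives

$$\int_{\mathbb R}\big(N(Z)-\delta Z\big)w\,ds\ge0.$$

Take ε so small that N(Z) ≤ δZ/2 for 0 ≤ Z ≤ ε. Then

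$$\int_{|s|\le s_\varepsilon}Zw\,ds\le C\int_{|s|\ge s_\varepsilon}w\,ds.$$

As Z′ is uniformly bounded, Z ≥ ε/2 on [s_ε − 2b, s_ε] for a fixed b > 0. It follows that

$$e^{-\sigma(s_\varepsilon-b)^2}\le C'e^{-\sigma s_\varepsilon^2}.$$

This is impossible for large s_ε, so h\* > 0.

### 4.2 The limiting curve

In sections 4.2 and 4.3 we assume only (A) and h\* > 0. Along a sequence c_j ↑ c\*, the functions X converge locally uniformly to a solution X\* of (15) with h = h\* and c = c\*. It is nonconstant because c\* ≠ 0. Put x\* = X\*(0).

For c = c_j take r = X(3h/4). On γ_r, positivity of G gives

$$|X(t)|-|X(t-h)|\ge X(3h/4)-X(h/4).$$

The right side has a positive limit, while the left side vanishes on Re t = h/2. Thus γ_r stays a fixed distance to the right of that line. By Hurwitz's theorem, X\* is injective on an annulus 0 < Re t < h\*/2 + δ. As in Lemma 3(ii), its only critical points with 0 ≤ Re t ≤ h\*/2 are 0 and iπ, and both are nondegenerate.

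Let Σ be the set of common zeros of X\*′(t) and X\*′(t−h\*), that is, the points where the limiting curve is not immersed. Put ω = iπ if φ is odd, and ω = 2πi otherwise.

**Lemma 4.** *Σ ⊂ h\*ℤ + ωℤ.*

*Proof.* If t ∈ Σ, differentiating (15) shows that X\*′ vanishes on ±t + h\*ℤ. Hence Σ ⊂ h\*ℤ + iπℤ. It remains to prove P\*′(iπ) ≠ 0 when φ is not odd.

In that case 2c/(xφ) contains an odd power of x, and Θ − 2c/(xφ) ⪰ 0. So for c = c_j and admissible r near x₀,

$$\Theta(-r)\le\Theta(r)-\delta<1-\delta,$$

with δ > 0 independent of j. By (17) and P(iπ) = 0, the point τ(−r) stays at least a fixed distance b > 0 to the right of iπ. On iπ + [0,b] the function X is real and, by Lemma 3(i), decreasing with values at least −r. Let r ↓ x₀ and j → ∞. Since X\* is nonconstant, X\*(iπ) > −x\*, and hence |X\*(iπ)| < x\*.

A fixed disc about iπ therefore lies between −γ_r and γ_r for all large j and admissible r. On γ_r we have |Θ| < 1, so by (17) P winds once around zero. Being odd, P has exactly two zeros between these curves, namely simple zeros at 0 and iπ. Also P\* ≢ 0, since otherwise X\* would be entire and doubly periodic. Hurwitz's theorem gives P\*′(iπ) ≠ 0. □

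### 4.3 The cusp and the branch point

Work in the Banach space of even series Σqₘe^{mt} with Σ|qₘ| < ∞, keeping only odd m if φ is odd. Let M_h multiply the m-th coefficient by 1/(2 cosh mh). The first equation (15) reads

$$F(X,h)=X-M_h\phi(X)=0.$$

The map F is holomorphic, and D_XF is the identity minus a compact operator. Solutions of this equation and of its linearization are entire, because M_h widens strips of analyticity. Replacing X by M_hφ(X) in the second formula (15) defines a holomorphic functional 𝒞(X,h), equal to c on the Moser family.

For a solution (Ẋ,ḣ) of the linearized equation, put

$$W(t)=X'(t)\big[\dot X(t-h)-\dot hX'(t-h)\big]-X'(t-h)\dot X(t).$$

The linearized equation gives W(t+h) = W(t). So W is entire and doubly periodic, hence constant. Its mean is the variation of the integral (10). Evaluating at t = 0, we obtain

$$\dot{\mathcal C}=W=X'(h)\dot X(0).\tag{19}$$

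Suppose W = 0 at (X\*,h\*). Then v = Ẋ/X\*′ is odd and ω-periodic, and

$$v(t-h_*)-v(t)=\dot h.\tag{20}$$

Its poles lie in Σ. By Lemma 4 and X\*″(0) ≠ 0, it has at most one simple pole in each period cell. This has two consequences.

1. If ḣ = 0, then v = 0. Indeed, an elliptic function with at most one simple pole is constant, and v is odd.
2. If v has no poles, then v = 0 and ḣ = 0. Indeed, v′ is constant, and v is ω-periodic and odd.

*The limiting curve is singular.* Suppose X\*′(h\*) ≠ 0. Then Σ is empty. By consequence 2 and the Fredholm alternative, the derivative of (F,𝒞) is invertible. The implicit function theorem gives a family analytic in c near c\*. By local uniqueness it agrees with the Moser family near c_j for large j, and hence on (c_j,c\*).

Choose a small t₀ > 0 with P\*(t₀) > 0 and r = X\*(t₀) < ρ. By Lemma 3(iii), the series c ↦ G(r,c) converges for c < c\*. By (16) it continues analytically through c\*. Pringsheim's theorem shows that it converges beyond c\*. By (17), Θ(r,c) < 1 for some c > c\*, contradicting (14). Therefore X\*′(h\*) = 0.

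*The singularity is an ordinary cusp.* The function Θ(r,c) − 2c/(ar²) is convex in r. Hence the limiting function Θ\*, defined by (17), has second derivative bounded below by a positive constant just to the right of x\*. Since P\* is odd and P\*′(0) = 0,

$$\Theta_*(r)=1-b_3(r-x_*)^{3/2}-b_5(r-x_*)^{5/2}-\dots,$$

where b₃ is a positive multiple of P\*‴(0). The lower bound forces P\*‴(0) < 0. In the coordinates (x, φ(x)−2y) the curve is (X\*(t),P\*(t)), so it has an ordinary cusp.

*The branch point has order two.* By (19), W = 0 for every linearized solution at (X\*,h\*). Consequence 1 makes D_XF invertible. The nearby solutions thus form a family analytic in h, on which c = 𝒞(h).

Let a dot now denote ∂/∂h. By consequence 2, v has a pole, so Ẋ(0) ≠ 0. Equation (20) gives Ṗ = vP′ at h\*. By (19), 𝒞′(h) = P′(0)Ẋ(0)/2. Therefore

$$\mathcal C'(h_*)=0,\qquad \mathcal C''(h_*)=\frac{\dot X(0)^2P_*'''(0)}{4X_*''(0)}<0.$$

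As before, this family contains the Moser curves with c_j < c < c\*. Inverting c = 𝒞(h) proves (5) and the convergence of the whole family. Finally φ(x\*) = 2X\*(h\*) > 2x\* gives x\* < x_S.

### 4.4 End of the proof of Theorem 1

Suppose that, for some choice in (4), the series converges near a point with |ξη| ≥ c\*. Its Laurent coefficients Xₘ(c), Yₘ(c) in ξ are then holomorphic beyond c\*, and Yₘ = Λ⁻ᵐXₘ.

If h\* > 0, then Λ = X₁/Y₁ is meromorphic at c\*, contrary to (5). If h\* = 0, then Y = X on ξη = c\*, contrary to (10). This proves part (a). Part (b) follows from sections 4.1 and 4.3. □

Thus under (B) the series stops because the family of invariant curves turns back: c has a nondegenerate maximum at the cusped curve.

## 5 Application to the standard map and to large parameters

For the standard map x_S = π and φ′(π) = 2 − K, so only (A) needs checking. Let z_j be the zeros of φ with positive real part. There are no nonzero imaginary zeros, so Hadamard's factorization gives

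$$\log\frac{ax}{\phi(x)}=\sum_{k\ge1}\frac{x^{2k}}k\sum_jz_j^{-2k}.$$

The coefficient of x² is K/(6a) > 0.

Taking real parts in sin z = −2z/K shows that each z_j lies in a strip (2n−1)π < Re z < 2nπ. The zeros in a given strip remain bounded for K ≥ 2, so their number does not depend on K. Letting K → ∞ shows that it is at most two.

For K ≥ 3π we have φ(3π/2) ≤ 0. Both zeros in the first strip are then real, and one is at most 3π/2. For k ≥ 2,

$$\sum_jz_j^{-2k}\ge(3\pi)^{-2k}\Big[4^k-2\sum_{n\ge2}\Big(\frac3{2n-1}\Big)^{4}\Big]>0,$$

since the last sum is 81(π⁴/96 − 1) < 2. This proves (A).

*Proof of Theorem 2.* Write φ = 2x + Kψ(x). For the standard map ψ = sin x. For the Hénon map put K = a − 2 and divide x by K. This gives ψ = x − x² and divides c by K².

Set ε = 1/K, Λ = ℓ/ε and q = q₁. With subscripts denoting Fourier coefficients, (15) becomes

$$\psi(X)_0=0,\qquad \ell\Big(1-\frac\varepsilon\ell\Big)^2=\frac{\psi(X)_1}q,\qquad q_m=\frac{\varepsilon^{m-1}\psi(X)_m}{\ell^m(1-\varepsilon^m/\ell^m)^2}\quad(m\ge2).\tag{21}$$

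In terms of the unknowns X/q and ℓ, this system is analytic also at q = 0 and ε = 0. At ε = 0 we have qₘ = 0 for m ≥ 2, and ℓ equals

$$\ell_0=J_1(2q)/q\quad\text{(standard map)},\qquad \ell_0=1-2q_0=\sqrt{1-8q^2}\quad\text{(Hénon map)}.$$

In the space of section 4.3 the Jacobian is triangular and invertible for 0 ≤ q ≤ 3/2 and 0 ≤ q ≤ 1/3, respectively. The implicit function theorem gives an analytic solution on these intervals for small ε. By uniqueness it is the Moser family for small q.

For the standard map ℓ = ℓ₀ + 2ε + O(ε²). For the Hénon map, q₂ = −εq²/ℓ₀² + O(ε²) and ℓ = ℓ₀ + 2ε + 2εq²/ℓ₀² + O(ε²). The second formula (15) gives, respectively,

$$\frac cK=qJ_1(2q)+2\varepsilon q^2+O(\varepsilon^2q^2),$$

$$\frac cK=q^2\ell_0+\varepsilon\Big(2q^2+\frac{4q^4}{\ell_0^2}\Big)+O(\varepsilon^2q^2).$$

The leading terms increase up to nondegenerate maxima at q = j₀/2 and q² = 1/12, where dℓ₀/dq ≠ 0. For small ε, the perturbed maximum is therefore the first singularity of Λ on the positive c-axis. By Theorem 1 it is c\*. Evaluating it gives (6) and (7). □

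The Hénon variables of Contopoulos et al. (2016) differ from ours by a linear map, and their c equals our c multiplied by 2/sinh³κ. In their normalization the limiting value tends to **4/(3√3)** as κ → ∞.

## 6 The Hénon map near its period doubling

We now prove Theorem 3. For the Hénon map N(Z) = Z² in (18). We use the classical integral

$$\int_0^\infty\frac{\sin ks}{\sinh\pi s}\,ds=\tfrac12\tanh\frac k2.$$

Solving (18) in Fourier series, and applying this integral with k = mh ± ν, gives for 0 < c ≤ c\*

$$Z=\mathcal K*Z^2,\qquad \mathcal K(s)=\frac{\sin\nu s}{2\sinh\nu\,\sinh\pi s},\tag{22}$$

$$hX'(h)=\int_0^\infty\frac{\cos\nu s}{\sinh\pi s}\,(Z^2)'(s)\,ds.\tag{23}$$

The function (Z²)′ is odd and 2T-periodic. Expanding 1/sinh πs in exponentials, with zₙ = (2n+1)π + iν, we get

$$hX'(h)=2\sum_{n\ge0}\int_0^T\operatorname{Re}\frac{\sinh z_n(T-s)}{\sinh z_nT}\,(Z^2)'(s)\,ds.$$

If νT ≤ π/2, both hyperbolic sines have argument in (0,π/2] for 0 < s < T. Every term is then positive. Since X′(h) = 0 at c\*, the value T\* = π/h\* exceeds π/(2ν). That is, h\* < 2ν.

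For the opposite bound let d(s) be the distance from s to the nearest odd multiple of T. We prove in the Appendix that, uniformly for 6 < a ≤ 7 and 0 < c ≤ c\*,

$$|Z^{(j)}(s)|\le Ce^{-3d(s)},\qquad j=0,1,2.\tag{24}$$

Fix L > 0 and suppose T\* > π/(2ν) + L along a sequence ν → 0. By continuity there is then c < c\* with T = π/(2ν) + L. Along a subsequence, Z(T+u) tends to a function Q(u) with Q(0) ≥ 4 and |Q|, |Q′| ≤ Ce^{−3|u|}.

We may use dominated convergence in (23), by (24) and Z′(0) = 0. It gives

$$\frac{e^{\pi T}}{2\nu}\,hX'(h)\longrightarrow-\int_{\mathbb R}(L+u)e^{-\pi u}(Q^2)'\,du=\int_{\mathbb R}(1-\pi L-\pi u)\,e^{-\pi u}Q^2\,du.$$

The integral of e^{−πu}Q² has a positive lower bound, and that of |u|e^{−πu}Q² has an upper bound, both independent of L. For a sufficiently large fixed L the limit is therefore negative, contradicting Lemma 3(iii). Hence T\* = π/(2ν) + O(1), which is the first statement of (8).

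Now take c = c\*. Every sequence ν → 0 has a subsequence along which Z(T\*+u) → Q(u) as above. By (22),

$$\nu e^{\pi T_*}Z(0)\longrightarrow2\int_{\mathbb R}e^{-\pi u}Q^2\,du.$$

These limits lie between two positive constants. Since Z(0) = x_S − x\*, the second statement follows. □

The cusp thus leaves S more slowly than any power of a − 6.

## 7 Other unstable periodic orbits

We prove Theorem 4. Let pₙ be a periodic orbit of the Hénon map and put aₙ = φ′(pₙ). The orbit equation becomes

$$a_n^2=a^2-4a+2(a_{n+1}+a_{n-1}).$$

Applied where |aₙ| is largest, it gives |aₙ| ≤ a. Hence aₙ² ≥ a² − 8a, which exceeds 4 when a > 4 + 2√5. For S we have aₙ = 4 − a. It therefore suffices to prove convergence for |c| < c\*(a′) whenever all |aₙ| ≥ a′ > 2.

Write a′ = λ′ + 1/λ′ with λ′ > 1. The maps σ ↦ 1/(aₙ − σ) contract the interval [−1/λ′, 1/λ′] into itself. So there is a periodic sequence of invariant slopes with

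$$|\sigma_n|\le1/\lambda',\qquad |a_n-\sigma_n|\ge\lambda'.$$

The orbit is hyperbolic, and these slopes give its unstable directions.

Transport a Moser transformation of the return map along the orbit. In coordinates centred at its points we obtain a periodic sequence of graphs Gₙ = x(σₙ + Γₙ), each with residue c. They satisfy

$$G_{n+1}\circ H_n=\mathrm{id},\qquad \frac x{H_n}=\frac1{a_n-\sigma_n-x-\Gamma_n}.$$

Formulae (12) now give the nonnegative powers of Gₙ₊₁ in terms of Hₙ, and the negative powers of Gₙ in terms of Gₙ₊₁. As series in x and the Γₙ, their right sides are majorized by those of the fixed point O with parameter a′.

The induction of Lemma 1, applied to the maximum over n of the modulus of each coefficient, shows that every Gₙ is majorized by the series G with parameter a′. The proof of Lemma 2, without its last paragraph, uses no symmetry and applies to the return map. This proves the theorem. □

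By (7), c\*(√(a²−8a)) = c\*(a)(1 + O(1/a)). The common domain is therefore asymptotically optimal, since O itself has limiting value c\*(a).

Two questions remain open here. For orbits other than O we have only a lower bound on the domain. For the standard map our exact result requires K ≥ 3π, so it does not include the value K ≈ 2.68 used for barred galaxies by Contopoulos et al. (2016).

## Appendix: Proof of the estimate (24)

The strip bounds of section 3 are uniform for 6 < a ≤ 7. It suffices to treat c < c\*, since the endpoint follows by taking limits.

Fix 0 < ε < 4. We first show that there is a constant D such that Z(s) ≤ ε whenever d(s) ≥ D. Otherwise there is a sequence of solutions with T → ∞ and T − s_ε → ∞. As in section 4.1, also s_ε → ∞.

A subsequence of Z(s_ε + s) then converges to an entire function V, bounded on horizontal strips and nondecreasing on ℝ. It satisfies V(0) = ε and

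$$V(s+i)+V(s-i)-2V(s)=V(s)^2-x_SV(s),\qquad 4\le x_S\le5.$$

By Vitali's theorem V tends to constants at both ends, uniformly on horizontal strips. These constants solve the equation, so they are 0 and x_S.

Multiply by V′ and integrate over ℝ. After a contour shift in the second term, the left side becomes the total increment of V(s)V(s+i) − V(s)², which is zero. The right side is −x_S³/6. This contradiction proves the existence of D.

The kernel 𝒦 and its first two derivatives are bounded by C(1+|s|)e^{−π|s|}, uniformly for 0 < ν ≤ 1. Put M = sup e^{3d}Z, which is finite by periodicity. Since d is 1-Lipschitz, 3 < π and Z ≤ 10, equation (22) gives

$$M\le C_0\sup e^{3d}Z^2\le C_0\max\big(\varepsilon M,\;100e^{3D}\big),$$

with an absolute constant C₀. Choosing ε < 1/C₀ bounds M uniformly. Differentiating the kernel in (22) gives the bounds on Z′ and Z″. □

## References

- Contopoulos, G., Harsoula, M. (2015), J. Phys. A 48, 335101.
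- Contopoulos, G., Harsoula, M., Efthymiopoulos, C. (2016), *Analytical study of chaos and applications*, arXiv:1603.09515.
- da Silva Ritter, G. L., Ozorio de Almeida, A. M., Douady, R. (1987), Physica D 29, 181.
- DeLatte, D. (1991), *Nonstationary normal forms for Anosov diffeomorphisms and hyperbolic skew products*, thesis, Caltech.
- Efthymiopoulos, C., Contopoulos, G., Katsanikas, M. (2014), arXiv:1404.7679.
- Françoise, J.-P., Garrido, P., Gallavotti, G. (2013), arXiv:1202.2741.
- Gross, D. J., Klebanov, I. R. (1990), Nucl. Phys. B 344, 475.
- Harsoula, M., Contopoulos, G., Efthymiopoulos, C. (2015), arXiv:1502.00664.
- Harsoula, M., Efthymiopoulos, C., Contopoulos, G. (2016), arXiv:1603.09151.
- Matytsin, A., Zaugg, P. (1997a), arXiv:hep-th/9611170.
- Matytsin, A., Zaugg, P. (1997b), arXiv:hep-th/9701148.
- Moser, J. (1956), Comm. Pure Appl. Math. 9, 673.
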